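# A Short Proof That Robust Performance Evaluation Is Joint

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal offers one contract to two independent and identical agents, knowing only some of their actions. Kambhampati's theorem states that a worst-case optimal contract exists and that every such contract is a nonaffine joint performance evaluation. This paper gives a short, elementary proof under the original assumptions. The contracting problem is reduced to maximizing a continuous function of three real variables over a compact set. A convexity inequality shows that the maximum can be guaranteed, and one family of finite action sets shows that no contract guarantees more. The proof uses no differential equation, lattice theory, or fixed-point construction.

## 1 Introduction

When two agents work on unrelated tasks, there is no evident reason to tie the pay of one to the output of the other. Kambhampati (2024a) gives a reason: the principal may not know everything the agents can do. If she ranks contracts by their worst-case profit, every optimal contract pays an agent more for success when his colleague also succeeds.

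The original proof is long. It sorts contracts into several classes and treats them by payoff shifts, monotone comparative statics, and Brouwer's theorem. For team bonuses, it compares best-response paths with the solution of a differential equation and bounds the error of an Euler scheme. It then differentiates the solution to show that a bonus helps, and gives a further argument to exclude ties.

This paper replaces these steps with a direct argument. An example shows how it works.

**Example 1.** The only known action costs $1/4$ and always succeeds. An agent is paid only when he succeeds. His expected wage in that event is $\ell(q)$, where $q$ is his colleague's probability of success and $\ell$ is affine and nondecreasing.

Whatever other actions exist, Lemma 1 gives an equilibrium in which each agent succeeds with probability at least $r$, provided that
$$\int_r^1 \ell(q)\,dq\ \ge\ \tfrac14 .$$
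The piece rate $\ell\equiv 1/2$ secures $r=1/2$ and a profit of $1/4$ per agent.

Now tilt $\ell$ about the midpoint of $[1/2,1]$, to $\ell(q)=2q/3$. The area under $\ell$ on this interval is unchanged, so $r=1/2$ is still secured. But the expected wage for a success at $q=1/2$ falls to $1/3$. Profit per agent, $q(1-\ell(q))$, is now at least $1/3$ for every $q\in[1/2,1]$. The tilted contract pays $2/3$ for joint success and nothing otherwise. $\square$

The area condition in the example defines a small optimization problem. Its value can be guaranteed (Lemma 1), and tilting shows that its solutions are never flat (Lemma 2). A ladder of unknown actions (Lemma 3) then shows that only its solutions do as well (Lemmas 4 and 5). Section 3 contains the whole proof. Section 5 applies the same argument to many agents and output levels.

### 1.1 Related Literature

The model and both theorems below are due to Kambhampati (2024a). So are three ideas that I reuse:

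- calibrating a team bonus to a piece rate;
- lowering output through a chain of actions that undercut one another;
- writing the guarantee as the smaller of the profits at low output and at certain success.

His proof rests on the theory of supermodular games (Vives, 1990; Milgrom and Roberts, 1990). A journal version appeared as Kambhampati (2024b). I have not examined the proofs in that version, and all comparisons here are with the arXiv text.

The worst-case criterion, and the device of undercutting known actions with a costless one, come from Carroll (2015). Lemma 1 finds an equilibrium by maximizing a potential in the sense of Monderer and Shapley (1996). Dai and Toikka (2022) use a potential in this way to obtain guarantees for linear team contracts, and the technique should be credited to them.

What is new here is the route. A potential does the work of the differential equation, and an area-preserving tilt replaces the perturbation calculation. One ladder bounds all contracts, including those that reward failure or relative performance. No result from the papers above is used in the proof of Theorem 1.

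## 2 Model

### 2.1 Environment

There are a principal and two agents, all risk neutral. An action is a pair $(c,p)\in\mathbb R_+\times[0,1]$, consisting of a cost and a probability of success. The agents choose simultaneously from the same finite set $A$. Agent $i$'s output $y_i$ is $1$ if he succeeds and $0$ if he fails. Outputs are independent given the actions.

### 2.2 Contracts

A **contract** is a vector $w=(w_{11},w_{10},w_{01},w_{00})\in\mathbb R_+^4$. Agent $i$ receives $w_{y_iy_j}$, where $j$ is the other agent, and bears the cost of his own action.

In the terminology of Che and Yoo (2001), $w$ is an **independent performance evaluation (IPE)** if $w_{11}=w_{10}$ and $w_{01}=w_{00}$. It is a **joint performance evaluation (JPE)** if $w_{11}\ge w_{10}$ and $w_{01}\ge w_{00}$, with at least one inequality strict. It is **affine** if $w_{y_iy_j}=\alpha_0+\alpha_iy_i+\alpha_jy_j$ for some nonnegative coefficients.

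### 2.3 Principal's Problem

The principal earns total output less total wages. Let $V(w,A)$ be her highest expected profit over the mixed Nash equilibria of the agents' game. She knows only that $A$ contains a given finite set $A^0$, whose typical element is written $(c_0,p_0)$. Her **worst-case payoff** is
$$V(w)=\inf\{V(w,A): A\supseteq A^0,\ A\text{ finite}\}.$$
A contract is **worst-case optimal** if it maximizes $V$, and **eligible** if $V(w)>0$.

## 3 Analysis

The hypotheses are those of Kambhampati (2024a).

**Assumption 1.** Every known action has $c_0>0$, and some known action has $p_0>c_0$.

### 3.1 Main Result

**Theorem 1.** *A worst-case optimal contract exists. Every worst-case optimal contract satisfies $w_{11}>w_{10}$ and $w_{01}=w_{00}=0$, and is therefore a nonaffine JPE.*

### 3.2 Preliminaries: Marginal Wages

Given a contract $w$, define for $q\in[0,1]$
$$m(q)=q(w_{11}-w_{01})+(1-q)(w_{10}-w_{00}),\qquad h(q)=qw_{01}+(1-q)w_{00}.$$
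If an agent takes action $(c,p)$ and his colleague succeeds with probability $q$, his expected payoff is
$$p\,m(q)-c+h(q).$$
Thus his best responses depend only on the **marginal wage** $m(q)$. Let $b=m(1)-m(0)$ be the slope of $m$. Every affine contract has $b=0$.

When both agents succeed with probability $q$, profit per agent is
$$\pi(q)=q\,(1-m(q))-h(q).$$
For a pure or mixed strategy profile, $p_i$ denotes agent $i$'s overall probability of success.

**Observation 1.** *In any equilibrium, profit is at most $2\pi\big(\frac{p_1+p_2}{2}\big)$.*

*Proof.* Since $m$ and $h$ are affine, profit equals
$$p_1+p_2-p_1m(p_2)-p_2m(p_1)-h(p_1)-h(p_2)=2\pi\Big(\frac{p_1+p_2}{2}\Big)+\frac b2(p_1-p_2)^2 .$$
Neither agent gains by copying the other's strategy. Adding these two inequalities cancels the costs and leaves $(p_1-p_2)(m(p_2)-m(p_1))\ge0$. That is, $b(p_1-p_2)^2\le0$. $\square$

For an eligible contract, put
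$$u=V(w)/2,\qquad r^*=\min\{q\in[0,1]:\pi(q)\ge u\}.$$
The minimum exists by Observation 1 and continuity, and $r^*>0$ because $\pi(0)\le0$. Observation 1 also shows that
$$\text{every finite }A\supseteq A^0\text{ has an equilibrium with }p_1+p_2\ge 2r^*. \tag{1}$$

**Observation 2.** *An eligible contract has $1-w_{11}\ge u$.*

*Proof.* Add the action $(0,1)$ to $A^0$. It secures agent $i$ a payoff of at least $p_jw_{11}$, so his expected equilibrium wage is at least that much. Hence $0<2u\le(p_1+p_2)(1-w_{11})$ in some equilibrium, and $p_1+p_2\le2$. $\square$

### 3.3 Proof of Main Result

A **schedule** is an affine function $\ell$ on $[0,1]$ with $0\le\ell(0)\le\ell(1)\le1$. It is identified with the contract $(\ell(1),\ell(0),0,0)$, whose marginal wage is $\ell$.

A pair $(\ell,r)$ with $r\in[0,1]$ is **feasible** if
$$\int_r^{p_0}\ell(q)\,dq\ \ge\ c_0\quad\text{for some }(c_0,p_0)\in A^0. \tag{2}$$
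Because $c_0>0$, this forces $p_0>r$ and $\ell>0$ on $(0,1]$. The **value** of the pair is
$$G(\ell,r)=\min\{\,r(1-\ell(r)),\ 1-\ell(1)\,\}.$$

#### 3.3.1 The Guarantee of a Schedule

**Lemma 1.** *If $(\ell,r)$ is feasible, then $V(\ell)\ge2G(\ell,r)$.*

*Proof.* The function $L(p)=\int_0^p\ell$ is convex and strictly increasing. Given $A\supseteq A^0$, choose $(c,p)\in A$ to maximize $L(p)-c$. For every $(c',p')\in A$,
$$c'-c\ \ge\ L(p')-L(p)\ \ge\ (p'-p)\,\ell(p).$$
So it is an equilibrium for both agents to take $(c,p)$. For the known action in (2),
$$L(p)\ \ge\ L(p)-c\ \ge\ L(p_0)-c_0\ \ge\ L(r),$$
and hence $p\ge r$. Profit per agent is $p(1-\ell(p))$. This is concave in $p$, so on $[r,1]$ it is at least the smaller of its two endpoint values. $\square$

#### 3.3.2 The Best Schedule Is Not Flat

**Lemma 2.** *$G$ attains a maximum $G^*>0$ over feasible pairs. At any maximizer, $\ell$ is nonconstant and no known action satisfies (2) strictly.*

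*Proof.* In the coordinates $(\ell(0),\ell(1),r)$, the feasible set is compact and $G$ is continuous. Take a known action with $p_0>c_0$ and a constant $t\in(c_0/p_0,1)$. The pair $(t,\,p_0-c_0/t)$ is feasible and has positive value. So the maximum exists and is positive.

Let $(\ell,r)$ be a maximizer. Then $r>0$. If (2) held strictly for some known action, we could multiply $\ell$ by a factor slightly below $1$. This would preserve feasibility and strictly raise both terms of $G$, which is impossible.

Suppose that $\ell\equiv t$, and take a known action satisfying (2). Then $0<t<1$ and $0<r<p_0\le1$, so $G^*=r(1-t)<1-t$. For small $\varepsilon>0$,
$$\ell_\varepsilon(q)=t+\varepsilon\Big(q-\frac{r+p_0}{2}\Big) \tag{3}$$
is a schedule with the same integral over $[r,p_0]$. Since $\ell_\varepsilon(r)<t$, we have $r(1-\ell_\varepsilon(r))>G^*$. By continuity, $1-\ell_\varepsilon(1)>G^*$ as well. This contradicts maximality. $\square$

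#### 3.3.3 A Ladder of Unknown Actions

The next lemma lets us prescribe the marginal cost $\kappa$ of succeeding more often than $r$, as long as the resulting actions are cheaper than the known ones.

**Lemma 3.** *Fix a contract, a number $r\in[0,1)$, and a nondecreasing function $\kappa:[r,1]\to\mathbb R_+$. Suppose that $c_0>\int_r^{p_0}\kappa$ for every known action with $p_0>r$. Then there is a finite $A\supseteq A^0$ such that, in every equilibrium and for each agent $i$,*

*(a) if $p_i>r$, then $m(p_j)>\kappa(p_i)$;*

*(b) if $p_i<r$, then $m(p_j)<0$.*

*Proof.* Take a grid $r=g_0<\dots<g_N=1$, with steps at most $\delta$, that contains every known $p_0>r$. Form $A$ by adding to $A^0$ the **rungs** $(C_k,g_k)$, where
$$C_0=0,\qquad C_k-C_{k-1}=(\kappa(g_k)+\delta)(g_k-g_{k-1}).$$
Since $\kappa$ is nondecreasing, comparing upper and lower Riemann sums gives
$$C_k\le\int_r^{g_k}\kappa+\delta(\kappa(1)+1).$$
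Choose $\delta>0$ so small that each known action with $p_0>r$ costs strictly more than the rung with the same success probability. These known actions are then never played.

If $p_i>r$, agent $i$ puts positive weight on some rung $k\ge1$ with $g_k\ge p_i$. He does not gain by moving to rung $k-1$, so $m(p_j)\ge\kappa(g_k)+\delta>\kappa(p_i)$.

If $p_i<r$, he puts positive weight on a known action with $p_0<r$. He does not gain by moving to $(0,r)$, so $(p_0-r)\,m(p_j)\ge c_0>0$. Thus $m(p_j)<0$. $\square$

#### 3.3.4 Increasing Marginal Wages

**Lemma 4.** *If $w$ is eligible and $b>0$, then $V(w)\le2G^*$. Equality requires that $w$ be the schedule in a maximizer of $G$.*

*Proof.* Write $m^+=\max\{m,0\}$. I first claim that some known action satisfies
$$\int_{r^*}^{p_0}m^+\ \ge\ c_0 . \tag{4}$$
If not, then since $A^0$ is finite, Lemma 3 applies with $\kappa=m^+$ and some $r$ slightly below $r^*$. By (1), the resulting game has an equilibrium in which, after relabeling, $p_1\ge p_2$ and $p_1>r$. Part (a) gives $m(p_2)>m(p_1)$. This is impossible because $m$ is increasing.

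Now define $\ell$ by $\ell(1)=w_{11}$ and $\ell(0)=\min\{w_{10},w_{11}\}$. By Observation 2, $\ell$ is a schedule and $1-\ell(1)\ge u$. It pays no more than $w$ at any outcome, so $r^*(1-\ell(r^*))\ge\pi(r^*)\ge u$. Hence $G(\ell,r^*)\ge u$. Moreover,
$$\ell(1)-m(1)=w_{01},\qquad \ell(0)-m(0)=\min\{w_{00},\,b+w_{01}\}. \tag{5}$$
Both differences are nonnegative, so $\ell\ge m^+$. By (4), the pair $(\ell,r^*)$ is feasible. Therefore $u\le G^*$.

Suppose that $u=G^*$, so that $(\ell,r^*)$ is a maximizer. If $w_{01}>0$ or $w_{00}>0$, then (5) gives $\ell>m$ on $(0,1)$. By (4), $m$ is positive on a nondegenerate subinterval of $[r^*,p_0]$. So (2) holds strictly, contrary to Lemma 2. Thus $w_{01}=w_{00}=0$. Then $w_{11}-w_{10}=b>0$, and $w$ is the contract $\ell$. $\square$

#### 3.3.5 Nonincreasing Marginal Wages

**Lemma 5.** *If $w$ is eligible and $b\le0$, then $V(w)<2G^*$.*

*Proof.* Let $s=-b\ge0$, and put
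$$t(q)=m(q)+w_{01}=w_{11}+s(1-q)\ \ge\ 0 .$$
I claim that some known action satisfies
$$t(r^*)(p_0-r^*)\ \ge\ c_0 . \tag{6}$$
If not, choose $r$ slightly below $r^*$ so that $t(r)(p_0-r)<c_0$ for every known action. On $[r,1]$, define
$$\kappa(p)=\begin{cases}m(r)&\text{if }m(p)\ge0,\\[2pt] 2s(p-r)&\text{if }m(p)<0.\end{cases}$$
The second case applies exactly when $s(p-r)>m(r)$. Hence $\kappa$ is nonnegative, nondecreasing, and at least $m(r)$. Except at one point at most, it is the derivative of the continuous function $(p-r)\max\{m(r),s(p-r)\}$. Since $t(r)\ge m(r)$ and $t(r)\ge s(1-r)$,
$$\int_r^p\kappa=(p-r)\max\{m(r),\,s(p-r)\}\ \le\ t(r)(p-r).$$
So Lemma 3 applies.

By (1), the resulting game has an equilibrium with $p_1+p_2>2r$. Label the agents so that $p_1\ge p_2$; then $p_1>r$. Part (a) gives
$$m(p_2)>\kappa(p_1)\ge m(r).$$
As $m$ is nonincreasing, $p_2<r$. Part (b) then gives $m(p_1)<0$. Using $p_1+p_2>2r$, we obtain
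$$\kappa(p_1)=2s(p_1-r)\ \ge\ s(p_1-p_2)=m(p_2)-m(p_1)\ >\ m(p_2).$$
This contradicts the preceding display and proves (6).

Finally, $h(r^*)\ge r^*w_{01}$ implies
$$r^*(1-t(r^*))\ \ge\ \pi(r^*)\ \ge\ u>0 .$$
Thus the constant $t(r^*)$ is a schedule. By (6), it forms a feasible pair with $r^*$, and the value of this pair is at least $u$. By Lemma 2, a pair with a constant schedule has value strictly below $G^*$. $\square$

#### 3.3.6 Existence and Form of the Optimum

*Proof of Theorem 1.* By Lemmas 1 and 2, the schedule in any maximizer of $G$ guarantees at least $2G^*>0$. By Lemmas 4 and 5, no contract guarantees more, and no other contract guarantees as much. The worst-case optimal contracts are therefore exactly these schedules.

They pay nothing for failure, and by Lemma 2 they satisfy $w_{11}>w_{10}$. So they are JPEs. They have $b>0$, so they are not affine. $\blacksquare$

### 3.4 Optimal Wages

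The proof also identifies the optimal wages. With $\ell(q)=qw_{11}+(1-q)w_{10}$, they are the solutions of
$$\max\ \min\{r(1-\ell(r)),\,1-w_{11}\}\quad\text{subject to}\quad (p_0-r)\,\ell\Big(\frac{p_0+r}{2}\Big)\ge c_0 ,$$
where the maximum is over $0\le w_{10}\le w_{11}\le1$, $r\in[0,1]$, and $(c_0,p_0)\in A^0$.

By Lemma 2, the constraint binds at any solution. It then reads $\ell(r)^2=\ell(p_0)^2-2bc_0$. Solving for $r$ recovers the square-root formula for the worst-case success probability in Kambhampati (2024a, Section 3.4).

## 4 Discussion

### 4.1 Why No Differential Equation Is Needed

The original proof follows best responses along solutions of $dp/d\tau=-1/\ell(p)$, where $\tau$ is the cost saved so far. Along such a solution, $L(p)-c$ is constant. Lemma 1 maximizes this quantity over $A$, so no path has to be followed. In the other direction, Lemma 3 fixes the success probabilities first and then chooses the costs. These are Riemann sums, so no recursion has to be solved.

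### 4.2 Mixed Equilibria

The principal selects the equilibrium, so an upper bound on her payoff must cover all equilibria. This matters most when $m$ changes sign.

Take the known action of Example 1 and $w=(0,\,0.9,\,0.1,\,0)$, so that $m(q)=0.9-q$. Suppose $A$ contains costless actions with success probabilities on both sides of $0.9$. Then it is an equilibrium for both agents to mix between them and succeed with probability $0.9$. The principal earns $1.62$, far more than the $1/2$ that the best piece rate guarantees.

The action sets used for this case in Kambhampati (2024a, Appendix A.1) appear to admit such an equilibrium. The bound claimed there is nevertheless correct, as the proof of Lemma 5 shows. The ladder avoids the difficulty because it has only one costless rung.

## 5 A General Result

Kambhampati (2024a) also proves a weaker conclusion in a larger model, and it follows from the same ideas.

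Let there be $n\ge2$ agents, each with output in a compact set $Y$ with $\min Y=0<\bar y=\max Y$. An action is a cost $c$ together with a distribution on $Y$, and $p$ now denotes the mean of that distribution. Assumption 1 is maintained. A contract is affine if it is a nonnegative constant plus a nonnegative linear combination of the outputs. The benchmark is
$$V^*_{IPE}=n\max_{t\in(0,1],\ (c_0,p_0)\in A^0}(1-t)\Big(p_0-\frac{c_0}{t}\Big)>0,$$
which is $n$ times the optimal single-agent guarantee of Carroll (2015).

**Theorem 2.** *No affine contract guarantees more than $V^*_{IPE}$. For some $w_0\ge0$ and $b>0$, the contract*
$$w(y_i,y_{-i})=\Big(w_0+\frac{b}{n-1}\sum_{j\ne i}y_j\Big)y_i$$
*guarantees strictly more. Hence every worst-case optimal contract is nonaffine.*

*Proof.* See Appendix A.

## 6 Final Remarks

The output that a schedule secures depends on an area under it. The wage paid at that output depends on its height at the left end of the interval. Tilting a flat schedule keeps the area and lowers that height, which is why joint evaluation is optimal. The ladder shows that the principal gains nothing by looking beyond such schedules.

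## Appendix A. Proof of Theorem 2

Consider an affine contract with coefficient $\alpha\ge0$ on own output. If $\alpha>0$, let $g$ be the largest of $0$ and the numbers $p_0-c_0/\alpha$ over known actions. If $\alpha=0$, let $g=0$. In either case $g<\bar y$.

For small $\delta>0$, add a costless action supported on $\{0,\bar y\}$ with mean $g+\delta$. It is strictly dominant, so profit is at most $n(g+\delta)(1-\alpha)$. Letting $\delta\to0$ gives $V(w)\le ng(1-\alpha)$. This is nonpositive if $g=0$ or $\alpha\ge1$, and it is at most $V^*_{IPE}$ by definition otherwise.

Next, let $t$ and $(c_0,p_0)$ attain the maximum that defines $V^*_{IPE}$, and put $r=p_0-c_0/t$. Then $0<t<1$, $0<r<p_0\le\bar y$, and $V^*_{IPE}=nr(1-t)$. Define $\ell_\varepsilon$ on $[0,\bar y]$ by (3), with $\varepsilon>0$ small enough that $\ell_\varepsilon(0)>0$. Its integral over $[r,p_0]$ is $c_0$. Set $w_0=\ell_\varepsilon(0)$ and $b=\varepsilon$.

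If all other agents produce mean output $q$, independence implies that an action with cost $c$ and mean $p$ yields $p\,\ell_\varepsilon(q)-c$. The proof of Lemma 1 therefore gives, for every $A\supseteq A^0$, a symmetric pure equilibrium with mean output in $[r,\bar y]$. By concavity,
$$V(w)\ \ge\ n\min\{\,r(1-\ell_\varepsilon(r)),\ \bar y(1-\ell_\varepsilon(\bar y))\,\}.$$
The first term exceeds $r(1-t)$ because $\ell_\varepsilon(r)<t$. The second tends to $\bar y(1-t)>r(1-t)$ as $\varepsilon\to0$. So $V(w)>V^*_{IPE}$ for small $\varepsilon$. $\blacksquare$
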